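\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\PMod}{\mathrm{PMod}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{quest}[theorem]{Question}
\numberwithin{equation}{section}

\title{On the rank of the homology groups of the Johnson kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The homology groups of the Johnson kernel $\K_g$ are modules over the group ring of the free abelian group $U=\I_g/\K_g$, where $\I_g$ is the Torelli group. Gaifullin showed that the top group $H_{2g-3}(\K_g)$ has infinite rank over $\Z[U]$. We prove that no other homology group has this property: for every $g\ge3$, the module $H_k(\K_g)$ is torsion if $k\le 2g-5$ and has finite rank if $k=2g-4$. Equivalently, the homology of $\I_g$ with coefficients in a generic local system of rank one is finite-dimensional in all degrees except $2g-3$, and vanishes below degree $2g-4$. We also answer a question of Spiridonov by showing that abelian cycles of separating twists never generate $H_{2g-3}(\K_g)$.
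\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $\Sigma_g$ is a closed oriented surface of genus $g\ge3$ and $\Mod_g$ is its mapping class group. Homology has integer coefficients unless others are shown, and $H=H_1(\Sigma_g)$. The \emph{Torelli group} $\I_g$ is the kernel of the action $\Mod_g\to\Sp(2g,\Z)$ on~$H$. Johnson~\cite{Joh80} constructed a $\Mod_g$-equivariant surjection
$$
\tau\colon\I_g\longrightarrow U=\wedge^3H/H
$$
onto a free abelian group. Its kernel $\K_g$, the \emph{Johnson kernel}, is generated by the Dehn twists about separating curves~\cite{Joh85}.

Conjugation makes $H_k(\K_g)$ a module over the Laurent polynomial ring $\Z[U]$. As in~\cite{Gai22}, we write $t^\theta$ for the monomial corresponding to $\theta\in U$. The \emph{rank} of a $\Z[U]$-module is its dimension after extension of scalars to the field of fractions~$\Q(U)$.

One of the main problems about $\I_g$ and $\K_g$ is to decide in which degrees their homology is finitely generated. We recall the results closest to ours.
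\begin{itemize}
\item Bestvina, Bux, and Margalit~\cite{BBM10} found that $\I_g$ and $\K_g$ have cohomological dimensions $3g-5$ and $2g-3$, and that $H_{3g-5}(\I_g)$ is infinitely generated. Gaifullin~\cite{Gai24} extended the last result to all degrees from $2g-3$ to $3g-5$.
\item Gaifullin~\cite{Gai22} proved that $H_{2g-3}(\K_g)$ has infinite rank over $\Z[U]$. Spiridonov~\cite{Spi24} described the subgroup generated by the classes used in that proof.
\item For $g\ge4$, Dimca and Papadima~\cite{DiPa13} proved that $H_1(\K_g,\Q)$ is finite-dimensional, and $\K_g$ is in fact finitely generated~\cite{ErHe18,CEP22}. The group $H_1(\K_3)$ is finitely generated by~\cite{Gai25}.
\item Following work of Minahan and Putman~\cite{MiPu25} in degree~$2$, Gaifullin proved that $H_k(\I_g)$ is finitely generated for $k\le g-2$, see~\cite{Gai26a}, and that $H_2(\I_3)$ is finitely generated, see~\cite{Gai26b}.
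\end{itemize}

The infiniteness results in this list begin in degree $2g-3$. Apart from genus~$3$, the finiteness results for $\I_g$ stop in degree $g-2$. We close this gap for generic twisted coefficients. By Shapiro's lemma, the rank of $H_k(\K_g)$ is the dimension of $H_k(\I_g,\Q(U))$, that is, the Betti number of the Torelli group with coefficients in a generic local system of rank one. We determine exactly when this number is finite. It is not necessary to pass to the whole field of fractions. Put
$$
R=\Z[U]\left[\frac1{1-t^\theta}\ :\ \theta\in U,\ \theta\ne0\right].
$$
This ring is Noetherian, and $H_k(\I_g,R)=R\otimes_{\Z[U]}H_k(\K_g)$.

\begin{theorem}\label{theorem_main}
Let $g\ge3$.
\begin{enumerate}
\item If $k\le2g-5$, then $H_k(\I_g,R)=0$. In other words, every class in $H_k(\K_g)$ is annihilated by a product of elements $1-t^\theta$ with $\theta\neq0$.
\item The $R$-module $H_{2g-4}(\I_g,R)$ is finitely generated.
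\end{enumerate}
\end{theorem}

Together with the results of~\cite{BBM10} and~\cite{Gai22} quoted above, this gives the following.

\begin{cor}
The rank of $H_k(\K_g)$ over $\Z[U]$ is infinite if and only if $k=2g-3$. It is zero unless $k=2g-4$ or $k=2g-3$.
\end{cor}

The chain complex of $\I_g$ with coefficients in $R$ consists of free $R$-modules, so the theorem can also be specialized.

\begin{cor}
Let $\Bbbk$ be any field and let $\rho\colon U\to\Bbbk^{\times}$ be an injective character. Then $H_k(\I_g,\Bbbk_\rho)$ vanishes for $k\le2g-5$ and is finite-dimensional for $k=2g-4$.
\end{cor}

The next consequence applies, for example, whenever $\I_g$ is of type $FP_k$. The use of symplectic symmetry in its proof goes back to Dimca and Papadima~\cite{DiPa13}.

\begin{cor}
Let $k\le2g-5$. If $H_k(\K_g)$ is finitely generated as a $\Z[U]$-module, then it is finitely generated as an abelian group.
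\end{cor}

\begin{proof}
The annihilator of $H_k(\K_g)$ is $\Sp(2g,\Z)$-invariant, and by Theorem~\ref{theorem_main} it contains a product $(1-t^{\theta_1})\cdots(1-t^{\theta_s})$ with all $\theta_i\ne0$. Let $\mathfrak p$ be a prime ideal containing the annihilator, and put $U_{\mathfrak p}=\{\theta: 1-t^\theta\in\mathfrak p\}$. Every element of $\Sp(2g,\Z)$ takes some $\theta_i$ into~$U_{\mathfrak p}$. Since $\Sp(2g,\Z)$ is Zariski dense in the connected group $\Sp_{2g}$, all its elements take one and the same $\theta_i$ into $U_{\mathfrak p}\otimes\Q$. The representation $U\otimes\Q$ is irreducible, so $U_{\mathfrak p}$ has finite index in~$U$. Thus $\Z[U]/\mathfrak p$ is a finitely generated abelian group. The module $H_k(\K_g)$ has a finite filtration with factors of this form.
\end{proof}

Our method also gives information on the top degree. Any $2g-3$ disjoint, pairwise non-isotopic separating curves define a homomorphism $\Z^{2g-3}\to\K_g$. The image of a generator of $H_{2g-3}(\Z^{2g-3})$ is called a \emph{simple abelian cycle}. Let $\A_g\subseteq H_{2g-3}(\K_g)$ be the subgroup generated by these classes. It contains all the classes constructed in~\cite{Gai22}. Spiridonov~\cite[Question~1.2]{Spi24} asked whether $\A_g$ is a proper subgroup for some~$g$.

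\begin{theorem}\label{theorem_top}
For every $g\ge3$, the quotient $H_{2g-3}(\K_g)/\A_g$ contains a free $\Z[U]$-module of infinite rank.
\end{theorem}

Let us outline the proof of Theorem~\ref{theorem_main}. The complex of cycles of~\cite{BBM10} reduces it to a study of planar subsurfaces. For a planar subsurface, the homology in question is that of a nilpotent cover of a moduli space of punctured spheres. Such homology can appear below the top degree only if certain Dehn twists act on it locally finitely. The main observation is that such twists must commute modulo~$\K_g$, while the Johnson homomorphism detects many commutators of twists. This leaves room for low-degree homology only in the complement of a cut system, and only in degree $2g-4$ (Section~\ref{section_planar}). Section~\ref{section_cut} shows that this homology is finitely generated over~$R$. Finally, we pass from a finiteness property of one transvection to finite generation by means of Tavgen's theorem; this step follows Gaifullin~\cite{Gai26a}.

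Three other ideas are borrowed. Lemma~\ref{lem_graph} is a version of the commutation graph criterion from the theory of BNS invariants, cf.~\cite{KMM15}. Lemma~\ref{lem_commute} is an elementary case of the Bernstein-type inequality for quantum tori, cf.~\cite{McPe88}. The use of bounded chambers in Section~\ref{section_cut} comes from the theory of hyperplane arrangements, cf.~\cite{Koh86}.

We do not settle the finite generation of $H_k(\I_g)$ with constant coefficients for $g-1\le k\le2g-4$, since the trivial character is among those removed by passing to~$R$. Nor do we compute the rank in degree $2g-4$, but there is a natural candidate for it. The hyperelliptic locus in Torelli space has real codimension $2g-4$, and $\tau$ vanishes on the fundamental groups of its components. Hence intersection with each component defines a homomorphism $H_{2g-4}(\I_g,R)\to R$.

\begin{quest}
Is the rank of $H_{2g-4}(\K_g)$ equal to the number $|\Sp(2g,\mathbb F_2)|/(2g+2)!$ of components of the hyperelliptic locus in Torelli space?
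\end{quest}

\section{Multicurves and their stabilizers}\label{section_prelim}

A \emph{multicurve} is a finite union of disjoint, pairwise non-isotopic simple closed curves, none of which bounds a disk or a once-punctured disk. Curves are considered up to isotopy, and $T_\gamma$ is the Dehn twist about~$\gamma$. A \emph{bounding pair} in $\Sigma_g$ is a multicurve consisting of two non-separating curves whose union separates. A multicurve in~$\Sigma_g$, possibly empty, is \emph{reduced} if it contains neither a separating curve nor a bounding pair. We use the following known facts.
\begin{enumerate}
\item[(F1)] If $\gamma\cup\gamma'$ is a bounding pair, then $\tau(T_\gamma T_{\gamma'}^{-1})\ne0$; see~\cite{Joh80}.
\item[(F2)] Let $\gamma$ and $\gamma'$ be curves with geometric intersection number~$2$ in a four-holed sphere embedded in~$\Sigma_g$. Then $\tau([T_\gamma,T_{\gamma'}])=\pm c_1\wedge c_2\wedge c_3$, where $c_1,c_2,c_3$ are the homology classes of any three of its boundary curves; see~\cite[Proposition~3.4]{Chi12}, \cite[Proposition~6.4]{Chu14}.
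\item[(F3)] A nontrivial product of twists about the components of a reduced multicurve does not belong to~$\I_g$; see~\cite{Vau02}.
\item[(F4)] If an element of the Torelli group of a closed surface preserves a multicurve, then it preserves each component and each of its sides; see~\cite{Iva92}.
\end{enumerate}

Let $M$ be a reduced multicurve. A \emph{piece} of $M$ is a component $S$ of $\Sigma_g\setminus M$, regarded as a punctured surface. Let $G_S\subseteq\Mod_g$ be the group of mapping classes supported in~$S$. It maps onto the pure mapping class group $\PMod(S)$, and the kernel is generated by the twists about the components of $M$ adjacent to~$S$. Put
$$
\I_S=G_S\cap\I_g,\qquad \K_S=G_S\cap\K_g,\qquad U_S=\tau(\I_S).
$$
By~(F3), $\K_S$ and $\I_S$ embed in $\PMod(S)$ as normal subgroups. It follows that the groups $\I_S$ for the different pieces generate their direct product. By~(F4), this product is normal in $\Stab_{\I_g}(M)$. If $S$ is the only piece, then $\Stab_{\I_g}(M)=\I_S$. Since $R$ is flat over $\Z[U_S]$, Shapiro's lemma gives
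\begin{equation}\label{eq_Shapiro}
H_j(\I_S,R)=R\otimes_{\Z[U_S]}H_j(\K_S).
\end{equation}

Let $G$ be a group and $W$ a $G$-module. We call $h\in G$ \emph{good} for $W$ if $1-h$ acts bijectively on~$W$. If $G$ contains a good element, then $H_0(G,W)=0$. If it contains a good central element, then $H_*(G,W)=0$, because central elements act trivially on homology.

\begin{lem}\label{lem_graph}
Suppose that $G$ has a nonempty generating set in which every generator commutes with a good generator. Join two good generators by an edge if they commute, and suppose that the resulting graph is connected. Then $H_0(G,W)=H_1(G,W)=0$.
\end{lem}

\begin{proof}
The assertion on $H_0$ is clear. The character dual of $H_1(G,W)$ is $H^1(G,W^\vee)$, where $W^\vee=\mathrm{Hom}(W,\Q/\Z)$, and good elements remain good for~$W^\vee$. After subtracting a coboundary, we may assume that a given $1$-cocycle $c$ vanishes on one good generator. If $h$ is good, $c(h)=0$, and $h'$ commutes with~$h$, then $(h-1)c(h')=(h'-1)c(h)=0$, so $c(h')=0$. Hence $c$ vanishes on all generators.
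\end{proof}

Now let $S$ be a punctured surface, and let $\bar S$ be obtained by filling in some of its punctures, with $\chi(\bar S)<0$. A \emph{lift} of a multicurve $\bar N\subset\bar S$ is a multicurve $N\subset S$ that turns into $\bar N$ when the punctures are filled in and parallel components are merged. Let $e(N)$ be the number of components of $N$ minus the number of components of~$\bar N$. Then $S\setminus N$ has $e(N)$ more components than $\bar S\setminus\bar N$.

\begin{lem}\label{lem_lifts}
Let $\Pi\subseteq\PMod(S)$ be a subgroup whose image in $\PMod(\bar S)$ preserves each component of $\bar N$ and its sides. Write $\Pi_N$ for the stabilizer of a lift~$N$. Let $W$ be a $\Pi$-module, and suppose that $H_{m-e(N)}(\Pi_N,W)=0$ for all lifts with $e(N)>0$. Then $H_m(\Pi,W)$ is the sum of the images of the groups $H_m(\Pi_N,W)$ with $e(N)=0$.
\end{lem}

\begin{proof}
If one puncture is filled in, then the lifts with $e=0$ and $e=1$ are the vertices and edges of a tree, namely the Bass--Serre tree of~$\bar N$; see~\cite[Theorem~7.1]{KLS09}. The group $\Pi$ acts on it without inversions, and the assertion follows from the long exact sequence of this action. In general, let $\Pi$ act on the tree of lifts to the surface with one more puncture than~$\bar S$. By induction on the number of punctures, $H_{m-1}$ of every edge stabilizer vanishes, and $H_m$ of every vertex stabilizer is generated as required.
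\end{proof}

We shall use the complex of cycles in the following form.

\begin{theorem}[Bestvina, Bux, Margalit~\cite{BBM10}]\label{theorem_BBM}
Let $x$ be a nonzero first homology class of a closed surface of genus at least~$2$. The Torelli group of this surface acts without rotations on a contractible regular cell complex~$\B(x)$. Its cells correspond to certain oriented multicurves with non-separating components. The dimension of a cell is one less than the number of components of the complement of the multicurve. The vertices correspond to the oriented multicurves whose components have linearly independent homology classes and express $x$ with positive integer coefficients.
\end{theorem}

\section{Planar pieces}\label{section_planar}

In this section $S$ is a piece of genus~$0$ of a reduced multicurve~$M$. Let $X$ be its set of punctures and $n=|X|$. If $S$ is the only piece, then $M$ is a \emph{cut system}, that is, it has $g$ components and connected complement; in this case $n=2g$. Our goal is the following proposition.

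\begin{propos}\label{propos_planar}
If $M$ is not a cut system, then $H_j(\I_S,R)=0$ for $j<n-3$. If $M$ is a cut system, then $H_j(\I_S,R)=0$ for $j<n-4$.
\end{propos}

Divide $X$ into \emph{blocks}, placing two punctures in the same block if they are adjacent to the same component of $\Sigma_g\setminus S$. Since $M$ is reduced, every block has at least two elements, and a block of size two consists of the two sides of one curve. So either some block has at least three elements, or $M$ is a cut system and there are $g$ blocks of size two.

For $i\in X$, let $\partial_i\in H$ be the class of a small positively oriented loop around~$i$. For $I\subseteq X$, put $\partial I=\sum_{i\in I}\partial_i$. The classes $\partial_i$ generate an isotropic subgroup $L\subset H$, and its defining relations say that the sum over each block is zero. The map $\wedge^3L\to U$ is injective. Indeed, contraction with the intersection form vanishes on $\wedge^3L$ and is injective on the subgroup $H\subset\wedge^3H$.

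A curve in $S$ divides $X$ into sets $I$ and $X\setminus I$, each with at least two elements. We call either of them the \emph{type} of the curve. Put
$$
P=\PMod(S),\qquad Q=P/\K_S .
$$
Curves of the same type lie in one $P$-orbit. For each type $I$, let $T_I\in Q$ be the image of the twist about some curve of this type. We regard $U_S=\I_S/\K_S$ as a normal subgroup of~$Q$. Since $L$ is isotropic, $Q/U_S$ is abelian.

\begin{lem}\label{lem_nilpotent}
The group $Z=[Q,Q]$ is central in $Q$ and is contained in $\wedge^3L$. For any types $I$ and~$J$,
\begin{equation}\label{eq_commutator}
[T_I,T_J]=\pm\,\partial(I\cap J)\wedge\partial(I\setminus J)\wedge\partial(J\setminus I).
\end{equation}
\end{lem}

\begin{proof}
Consider the four sets $I\cap J$, $I\setminus J$, $J\setminus I$, and $X\setminus(I\cup J)$. If one of them is empty, the two types can be realized by disjoint curves, and the right-hand side of~\eqref{eq_commutator} is zero. Otherwise, enclose the four sets in disjoint disks. The two types are realized by curves that meet twice in the complementary four-holed sphere, and (F2) applies. So~\eqref{eq_commutator} holds for suitable conjugates of $T_I$ and~$T_J$. Hence it holds modulo $[Q,Z]$ for all conjugates.

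The group $P$ is generated by twists, so $Z=Z_0+\mathfrak jZ$, where $Z_0\subseteq\wedge^3L$ and $\mathfrak j$ is the augmentation ideal of~$\Z[G_S]$. Now $\mathfrak j$ annihilates $\wedge^3L$ and acts nilpotently on~$U$. Therefore $\mathfrak jZ=\mathfrak j^2Z=\cdots=0$, which proves the lemma.
\end{proof}

Thus $Q$ is a finitely generated nilpotent group, and $\Z[Q]$ is Noetherian. Since $P$ has a finite classifying space, the $\Z[Q]$-modules
$$
H_j(\K_S)=H_j(P,\Z[Q])
$$
are finitely generated.

Let $\Theta_0\subset\Z[Q]$ be the multiplicative set generated by the elements $1-u$ with $u\in U_S$, $u\neq1$. For a type~$I$, let $\Theta_I$ be the multiplicative set generated by the elements $1-zT_I$ with $z\in Z$. Each of these sets is conjugation invariant and lies in the group ring of an abelian normal subgroup. Hence each satisfies the left and right Ore conditions, and so does the multiplicative set generated by any collection of them. In particular, the torsion elements for such a set form a submodule.

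We call a nonzero $\Z[Q]$-module $Y$ \emph{pure} if it is $\Theta_0$-torsion-free and, for each type~$I$, is either $\Theta_I$-torsion or $\Theta_I$-torsion-free. In the former case we call $I$ \emph{resonant} for~$Y$. There are finitely many types. So, passing successively to torsion submodules, we find in every nonzero module a nonzero submodule that is either $\Theta_0$-torsion or pure. By the Noetherian property,
\begin{equation}\label{eq_filtration}
H_j(\K_S)\text{ has a finite filtration whose factors are $\Theta_0$-torsion or pure.}
\end{equation}
The $\Theta_0$-torsion factors do not contribute to~\eqref{eq_Shapiro}.

\begin{lem}\label{lem_commute}
If $I$ and $J$ are resonant for a pure module~$Y$, then $[T_I,T_J]=1$.
\end{lem}

\begin{proof}
Suppose that $T_IT_J=cT_JT_I$ with $c\in Z$, $c\ne1$. As $I$ is resonant, there are $z\in Z$ and a nonzero $w\in Y$ with $zT_Iw=w$. Then $zT_I$ acts on $w_m=T_J^mw$ as~$c^m$. As $J$ is resonant, there is a relation
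$$
w+f_1w_1+\cdots+f_dw_d=0,\qquad f_m\in\Z[Z].
$$
Applying $\prod_{m=1}^d(zT_I-c^m)$ to it gives $\prod_{m=1}^d(1-c^m)\,w=0$. Since $c$ has infinite order and $Y$ is $\Theta_0$-torsion-free, this is a contradiction.
\end{proof}

Fix a pure module~$Y$. Let $A$ be the localization of $\Z[Q]$ at the multiplicative set generated by $\Theta_0$ and by the sets $\Theta_I$ for all nonresonant~$I$. Every twist of nonresonant type is good for the $P$-module~$A$. Localization is exact and $Y$ embeds in its localization, so
\begin{equation}\label{eq_detect}
\text{if $Y$ is a subquotient of $H_j(\K_S)$, then $H_j(P,A)\ne0$.}
\end{equation}

We study $H_*(P,A)$ by forgetting punctures. For $X'\subseteq X$ with $|X'|\ge3$, let $P_{X'}$ be the pure mapping class group of the sphere with punctures~$X'$, and let $F_{X'}$ be the kernel of $P\to P_{X'}$. We call a type $I\subset X'$ on this sphere \emph{resonant} if $I=\widetilde I\cap X'$ for some resonant type $\widetilde I\subset X$.

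Let $L'$ be the quotient of $L$ by all $\partial_i$ with $i\notin X'$. It is generated by the $\partial_i$ with $i\in X'$, with one relation for each block meeting~$X'$. By Lemmas~\ref{lem_nilpotent} and~\ref{lem_commute},
\begin{equation}\label{eq_traces}
\partial(I\cap J)\wedge\partial(I\setminus J)\wedge\partial(J\setminus I)=0\ \text{ in }\wedge^3L'\quad\text{for all resonant }I,J\subset X'.
\end{equation}

\begin{lem}\label{lem_good}
A twist in $P_{X'}$ of nonresonant type is good for every module $H_i(F_{X'},A)$.
\end{lem}

\begin{proof}
Let $\bar\gamma$ be the curve, and let $\Pi\subseteq P$ be the preimage of $\langle T_{\bar\gamma}\rangle$. Every component of a lift $N$ of $\bar\gamma$ has nonresonant type, and the twist about it is a central element of~$\Pi_N$. So $H_*(\Pi_N,A)=0$, and Lemma~\ref{lem_lifts} gives $H_*(\Pi,A)=0$. The assertion now follows from the Wang sequence of the extension $F_{X'}\to\Pi\to\Z$.
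\end{proof}

If $M$ is not a cut system, let $X_1$ be a block with at least three elements. If $M$ is a cut system, let $X_1$ be the union of any two blocks.

\begin{lem}\label{lem_layers}
We have $H_j(F_{X_1},A)=0$ for $j<n-|X_1|$. If $M$ is not a cut system, then $H_j(P,A)=0$ for $j<n-3$.
\end{lem}

\begin{proof}
We remove the blocks outside $X_1$ one after another. From each of them we remove single punctures until two remain, and then these two together. If $M$ is not a cut system, we then remove single punctures from $X_1$ until three remain; at that point the group $F$ is all of~$P$.

Consider one step, from $X'$ to~$X''$. Let $G=F_{X''}/F_{X'}$ be the kernel of $P_{X'}\to P_{X''}$, and let $W=H_i(F_{X'},A)$ for any~$i$. By the Hochschild--Serre spectral sequence, it suffices to show that $H_j(G,W)=0$ for $j<|X'\setminus X''|$.

Suppose that one puncture $p$ is removed. We can choose $j,k\in X_1\cap X''$ so that $\partial_p$, $\partial_j$, $\partial_k$ are linearly independent in~$L'$. By~\eqref{eq_traces}, one of the types $\{p,j\}$ and $\{p,k\}$ is nonresonant. Twists of these types belong to~$G$, so Lemma~\ref{lem_good} gives $H_0(G,W)=0$.

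Suppose that two punctures $p$ and $q$ are removed. Then $X''$ is a union of blocks, $|X''|\geq3$, and $\partial_q=-\partial_p$ spans a direct summand of $L'$ complementary to the span of the remaining classes. Place $p$ and $q$ at the poles of the sphere and $X''$ on the equator. For $j\in X''$, let $T_{pj}$ and $T_{qj}$ be the twists about the boundaries of neighbourhoods of the two halves of the meridian through~$j$. By the Birman exact sequence these twists generate~$G$. Moreover, $T_{pj}$ commutes with $T_{qk}$ for $j\ne k$.

Let $J_p$ be the set of $j\in X''$ for which $\{p,j\}$ is nonresonant, and define $J_q$ in the same way. For distinct $j,k\in X''$, the product $\partial_p\wedge\partial_j\wedge\partial_k$ is nonzero unless $\{j,k\}$ is a block. So, by~\eqref{eq_traces}, the set $X''\setminus J_p$ either has at most one element or is a block of size two. Hence $|J_p|\ge2$, and likewise $|J_q|\ge2$.

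It follows that every generator commutes with one of the good generators $T_{pj}$, $j\in J_p$, and $T_{qk}$, $k\in J_q$. The commutation graph of these good generators is connected unless $J_p=J_q=\{j,k\}$ for some $j$ and~$k$. In this exceptional case, take $l\in X''\setminus J_p$. The set $\{j,l\}$ is not a block, so
$$
\partial_p\wedge\partial_l\wedge(\partial_q+\partial_j)=\partial_p\wedge\partial_l\wedge\partial_j\ne0.
$$
As $\{p,l\}$ is resonant, \eqref{eq_traces} shows that $\{p,q,j\}$ is nonresonant. Add to the generators the twist about the boundary of a neighbourhood of the whole meridian through~$j$. It is good and commutes with both $T_{pj}$ and~$T_{qj}$, so the graph becomes connected. In all cases, Lemma~\ref{lem_graph} gives $H_0(G,W)=H_1(G,W)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propos_planar}]
By Lemma~\ref{lem_layers} and the Hochschild--Serre spectral sequence, $H_j(P,A)=0$ in the stated range, for every pure module~$Y$. By~\eqref{eq_detect}, the module $H_j(\K_S)$ has no pure subquotients in this range. It remains to apply~\eqref{eq_filtration} and~\eqref{eq_Shapiro}.
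\end{proof}

\section{Cut systems}\label{section_cut}

We keep the notation of Section~\ref{section_planar} and assume that $M$ is a cut system, so that $n-4=2g-4$. This section is devoted to the following proposition.

\begin{propos}\label{propos_cut}
Every pure subquotient of $H_{2g-4}(\K_S)$ is finitely generated over~$\Z[U_S]$. Consequently, $H_{2g-4}(\I_S,R)$ is a finitely generated $R$-module.
\end{propos}

Fix a pure subquotient $Y$ of $H_{n-4}(\K_S)$, and let $A$ be the corresponding ring. We write the blocks as $\{i,\bar i\}$. A type \emph{splits} a block if it contains exactly one of its elements. We call a type \emph{null} if it splits no block, and \emph{transversal} if it splits all of them.

Let $X_1$ be the union of any two blocks. By Lemma~\ref{lem_layers} and~\eqref{eq_detect},
\begin{equation}\label{eq_coinvariants}
H_0\bigl(P_{X_1},H_{n-4}(F_{X_1},A)\bigr)=H_{n-4}(P,A)\ne0.
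\end{equation}
In view of Lemma~\ref{lem_good}, it follows that
\begin{equation}\label{eq_cover}
\text{for any two blocks $\{i,\bar i\}$ and $\{j,\bar j\}$, some resonant type meets their union in $\{i,j\}$.}
\end{equation}

\begin{lem}\label{lem_classify}
A twist whose type is neither null nor transversal is good for~$A$.
\end{lem}

\begin{proof}
If the type of $\gamma$ splits exactly one block, then $\gamma$ forms a bounding pair with a component of~$M$. By~(F1), the image of $T_\gamma$ in $Q$ is a nontrivial element of~$U_S$, so $T_\gamma$ is good. It remains to show that a resonant type that splits two blocks splits all blocks.

Two types $I$ and $J$ divide $X$ into the four parts $I\cap J$, $I\setminus J$, $J\setminus I$, $X\setminus(I\cup J)$. Join two parts by an edge if some block meets both. If this graph is connected, then the only relation among the classes of the four parts is that their sum is zero, and the commutator~\eqref{eq_commutator} is nontrivial. So the graph is disconnected whenever both types are resonant. This has two consequences, in which $1$, $2$, $3$ denote any punctures from three different blocks.
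\begin{enumerate}
\item[(a)] If resonant types $I$ and $J$ meet $\{1,\bar1,2,\bar2\}$ in $\{1,2\}$ and $\{1,\bar2\}$, then they split the same blocks. Indeed, these two blocks give two disjoint edges, and a block split by only one of the types would connect them.
\item[(b)] Let $I$ and $E$ be resonant types that contain $1$ but not~$\bar1$. Suppose that $I$ splits the block of $2$ but not that of~$3$, and $E$ splits the block of $3$ but not that of~$2$. Then $3\in I$ if and only if $2\notin E$. Indeed, otherwise the edges given by these three blocks form a connected graph.
\end{enumerate}

Suppose that a resonant type $I$ meets $\{1,\bar1,2,\bar2\}$ in $\{1,2\}$ and does not split the block of~$3$. By~\eqref{eq_cover}, there is a resonant type $J$ meeting $\{1,\bar1,2,\bar2\}$ in $\{1,\bar2\}$. By~(a), it does not split the block of~$3$ either. By~\eqref{eq_cover} again, there is a resonant type $E\ni1$ that splits the blocks of $1$ and~$3$. It does not split the block of~$2$, since otherwise (a) would apply to $E$ and one of $I$,~$J$. Applying (b) to $(I,E)$ and to $(J,E)$, we see that $3\in I$ if and only if $3\in J$.

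Now exchange the roles of $1$ and~$2$, and use $X\setminus J$ in place of~$J$. The same argument shows that $3\in I$ if and only if $3\notin J$, a contradiction.
\end{proof}

\begin{lem}\label{lem_transversal}
All transversal types are resonant.
\end{lem}

\begin{proof}
Let $\M$ be the moduli space of configurations of distinct points labelled by $X$ on the Riemann sphere. Let $\widehat\M$ be the real oriented blow-up of its Deligne--Mumford compactification along the boundary. This is a compact manifold with corners and a $K(P,1)$. It has one face $D_I$ for each type~$I$, and every nonempty intersection of faces is a classifying space for the stabilizer of the corresponding multicurve.

A cyclic ordering of $X$ defines a \emph{chamber} in~$\M$, consisting of the real configurations in that order. Its closure in $\widehat\M$ is an associahedron of dimension $n-3$. The facets of this associahedron correspond to the types $I$ that are intervals in the cyclic ordering, and the facet for $I$ lies in~$D_I$; see~\cite{Dev99}.

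Let $D$ be the union of the faces whose types are neither null nor transversal. By Lemma~\ref{lem_classify}, the fundamental group of any intersection of faces contained in $D$ has a good central element. By Mayer--Vietoris, $H_*(D,A)=0$. If $v$ is transversal, then the boundary of $D_v$ is a union of such intersections, so also $H_*(\partial D_v,A)=0$. Let $C_v$ be the image of the map
$$
H_{n-4}(D_v,\partial D_v;A)=H_{n-4}(D_v,A)\longrightarrow H_{n-4}(P,A)=H_{n-4}(\widehat\M,D;A).
$$

\smallskip\noindent\emph{Step 1. The subgroups $C_v$ generate $H_{n-4}(P,A)$.}
Let $X_1$ be a union of two blocks. Take a curve $\bar\gamma$ that splits both of them on the sphere with punctures~$X_1$, and let $\Pi\subseteq P$ be the preimage of $\langle T_{\bar\gamma}\rangle$. By~\eqref{eq_coinvariants}, $H_{n-4}(\Pi,A)$ maps onto $H_{n-4}(P,A)$. No component of a lift $N$ of $\bar\gamma$ is null, and at most one is transversal. So $H_*(\Pi_N,A)=0$ unless $N$ is a single transversal curve. Now apply Lemma~\ref{lem_lifts}.

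\smallskip\noindent\emph{Step 2. Generators of $H_{n-4}(D_v,\partial D_v;A)$.}
This is the Borel--Moore homology group of the interior of~$D_v$. The interior is a circle bundle over $\M'\times\M''$, where $\M'$ and $\M''$ are the moduli spaces for the sets $v\cup\{*\}$ and $\bar v\cup\{*\}$, and $\bar v=X\setminus v$. The base is a smooth affine variety of dimension $n-4$, so its Borel--Moore homology with any local coefficients vanishes in degrees below $n-4$. Hence
$$
H_{n-4}(D_v,\partial D_v;A)=H^{\BM}_{n-4}(\M'\times\M'',A'),
$$
where $A'$ is the module of coinvariants of $A$ under the monodromy along the circle.

An ordering $\pi$ of $v$ defines the chamber $\Delta_\pi\subset\M'$ with cyclic ordering $(*,\pi)$, and similarly for~$\bar v$. Given distinct $a,b\in v$, place $a$, $b$, $*$ at $0$, $1$, $\infty$. Let $\Delta\subset\M'$ be the closed subset on which all the other points lie in~$(0,1)$. It is the disjoint union of the chambers $\Delta_\pi$ for which $\pi$ begins with $a$ and ends with~$b$.

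Stratify $\M'\setminus\Delta$ by the nonempty set $J\subset v$ of points that lie in the annulus $\mathbb C\setminus[0,1]$. Rotation of this annulus defines a free circle action on each stratum. Its orbit represents a twist of type $v\setminus J$, or its inverse. This twist is good for $A$ by Lemma~\ref{lem_classify}, hence also for~$A'$. Therefore, if $B$ is either $\M''$ or a chamber in~$\M''$, the space $(\M'\setminus\Delta)\times B$ has no Borel--Moore homology with coefficients in~$A'$. So the inclusion $\Delta\times B\subset\M'\times B$ induces an isomorphism in this homology. The same holds with the two factors exchanged.

Fix $a\in v$. By the exchanged statement, our group is generated by the images of the groups $H^{\BM}_{n-4}(\M'\times\Delta_{\pi'},A')$, where $\pi'$ is an ordering of $\bar v$ that begins with~$\bar a$. For each such~$\pi'$, apply the original statement with $B=\Delta_{\pi'}$, choosing $b$ so that $\bar b$ is the \emph{second} element of~$\pi'$. We conclude that $H_{n-4}(D_v,\partial D_v;A)$ is generated by lifts to the circle bundle of the cells
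\begin{equation}\label{eq_cells}
\Delta_\pi\times\Delta_{\pi'},\qquad \pi=(a,\ldots,b),\quad \pi'=(\bar a,\bar b,\ldots),
\end{equation}
taken with arbitrary coefficients from~$A$. Any two lifts of a cell are homotopic, so one lift of each suffices.

\smallskip\noindent\emph{Step 3. If $v'$ is obtained from $v$ by replacing $a$ with~$\bar a$, then $C_v\subseteq C_{v'}$.}
For a cell~\eqref{eq_cells}, consider the chamber of $\M$ with the cyclic ordering
$$
a,\ \ldots,\ b,\ \bar a,\ \bar b,\ \ldots
$$
obtained by concatenating $\pi$ and~$\pi'$. Its facet in $D_v$ is a lift of this cell.

No facet of the chamber has null type. Indeed, after passing to the complement, a null interval would contain neither $a$ nor~$\bar a$. It would then lie inside $v$ or inside~$\bar v$, which is impossible.

Exactly two facets have transversal type. Indeed, after passing to the complement, a transversal interval contains $\bar a$ and exactly one of the neighbours $b$ and $\bar b$ of~$\bar a$. So it begins or ends at~$\bar a$, and having $g$ elements it equals $\bar v$ or~$v'$.

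All other facets lie in~$D$. Taking the boundary of the associahedron with any coefficient, we see that in $H_{n-4}(\widehat\M,D;A)$ the class of the facet in $D_v$ equals, up to sign, the class of the facet in~$D_{v'}$. By Step~2, this gives $C_v\subseteq C_{v'}$.

\smallskip
Any two transversal types are joined by a sequence of such replacements. So all the groups $C_v$ coincide, and by Step~1 each of them equals $H_{n-4}(P,A)\ne0$. Hence $H_{n-4}(D_v,A)\ne0$ for every transversal~$v$. The twist of type $v$ is central in $\pi_1(D_v)$, so it is not good, and $v$ is resonant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propos_cut}]
Let $a_1,\ldots,a_g$ be the homology classes of the components of~$M$; they form a basis of~$L$. The image of $G_S$ in $\Sp(2g,\Z)$ is the group of all transformations that are the identity on $L$ and on~$H/L$. It is identified with the group of symmetric tensors in $L\otimes L$, and a twist about a curve of class $c$ corresponds to~$c\otimes c$. The group $Q/U_S$ is its quotient by the tensors $a_i\otimes a_i$, which is free abelian of rank~$\binom g2$.

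The transversal curves have classes $\pm a_1\pm\cdots\pm a_g$. The squares of these classes span $(Q/U_S)\otimes\Q$. So if $B\subseteq Q$ is the subgroup generated by $Z$ and all $T_v$ with $v$ transversal, then $U_SB$ has finite index in~$Q$. Thus $Y$ is finitely generated over $\Z[U_SB]$.

By Lemmas~\ref{lem_transversal} and~\ref{lem_commute}, the group $B$ is abelian. Moreover, each $w\in Y$ is annihilated, for every transversal~$v$, by a polynomial in $T_v$ over $\Z[Z]$ whose leading and constant coefficients are units. Hence $\Z[B]w$ is finitely generated over~$\Z[Z]$. It follows that $Y$ is finitely generated over~$\Z[U_S]$. The second assertion follows from~\eqref{eq_filtration} and~\eqref{eq_Shapiro}.
\end{proof}

\section{Proof of Theorem~\ref{theorem_main}}

\begin{propos}\label{propos_pieces}
Let $S$ be a piece of a reduced multicurve~$M$.
\begin{enumerate}
\item If $M$ has more than one piece, then $H_j(\I_S,R)=0$ for $j<-\chi(S)-1$.
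\item If $S$ is the only piece, then $H_j(\I_S,R)=0$ for $j<2g-4$. Moreover, $H_{2g-4}(\I_S,R)$ is the sum of the images of the groups $H_{2g-4}(\I_{S'},R)$, where $S'$ runs over the complements of the cut systems containing~$M$.
\item If $M$ is empty and $x\in H$ is nonzero, then in \textnormal{(2)} it suffices to use the cut systems whose homology classes span a subgroup containing~$x$.
\end{enumerate}
\end{propos}

\begin{proof}
We use induction on the genus of~$S$. The case of genus~$0$ is Proposition~\ref{propos_planar}.

If the genus is at least~$2$, let $\bar S$ be the closed surface obtained by filling in all punctures. Let $\B$ be the complex of cycles for a nonzero class in~$H_1(\bar S)$; in case~(3) we take the class~$x$. If the genus is~$1$, let $\bar S$ be obtained by filling in all punctures but one. Let $\B$ be a single vertex, corresponding to a non-separating curve in~$\bar S$. The group $\I_S$ acts trivially on~$H_1(\bar S)$, so in both cases it acts on~$\B$. We have the Cartan--Leray spectral sequence~\cite[Chapter~VII]{Bro82}
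$$
E^1_{p,q}=\bigoplus_{\sigma}H_q\bigl(\Stab_{\I_S}(\sigma),R\bigr)\ \Longrightarrow\ H_{p+q}(\I_S,R),
$$
where $\sigma$ runs over representatives of the orbits of $p$-cells.

Let $N\subset S$ be a lift of the multicurve of a $p$-cell~$\sigma$. It cuts $S$ into $r=p+e(N)+1$ components, each of smaller genus than~$S$. Each component of $N$ is non-separating in~$S$. Hence it is non-separating in~$\Sigma_g$ and does not form a bounding pair with a component of~$M$. There are three cases.

If $M\cup N$ is not reduced, then $N$ contains a bounding pair $\gamma\cup\gamma'$. The element $T_\gamma T_{\gamma'}^{-1}$ is central in $\Stab_{\I_S}(N)$ by~(F4), and it is good for $R$ by~(F1). So all homology groups of this stabilizer with coefficients in $R$ vanish.

Suppose that $M\cup N$ is reduced and has more than one piece. Let $S_1,\ldots,S_r$ be its pieces contained in~$S$. Then $\I_{S_1}\times\cdots\times\I_{S_r}$ is a normal subgroup of $\Stab_{\I_S}(N)$. The chain complex of this product with coefficients in $R$ is the tensor product over $R$ of the chain complexes of the factors, and these consist of free $R$-modules. By the inductive hypothesis and the Hochschild--Serre spectral sequence,
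$$
H_j\bigl(\Stab_{\I_S}(N),R\bigr)=0\quad\text{for}\quad j<\sum_{i=1}^r\bigl(-\chi(S_i)-1\bigr)=-\chi(S)-r.
$$
Equivalently, this group vanishes whenever $j+p+e(N)<-\chi(S)-1$.

In the remaining case $M\cup N$ has a single piece~$S'$. This is possible only in~(2), and only for $p=e(N)=0$. Here $\Stab_{\I_S}(N)=\I_{S'}$.

Now apply Lemma~\ref{lem_lifts} to the groups $\Stab_{\I_S}(\sigma)$. In case~(1), we get $E^1_{p,q}=0$ for $p+q<-\chi(S)-1$, as required. In case~(2), we have $-\chi(S)-1=2g-3$. So for $m\le2g-4$ the group $H_m(\I_S,R)$ is the sum of the images of the groups $H_m(\I_{S'},R)$ arising in the last case, and the inductive hypothesis applies to them. In case~(3), each multicurve $N$ arising in the last case is a vertex of~$\B(x)$. So $x$ lies in the span of any cut system containing~$N$.
\end{proof}

Taking $M$ empty, we obtain part~(1) of Theorem~\ref{theorem_main}. For part~(2) we need the following result, in the form extracted from~\cite{Tav91} in~\cite{Gai26a}. We denote by $t_x$ the symplectic transvection along~$x$.

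\begin{theorem}[Tavgen]
There are nonzero classes $x_1,\ldots,x_s\in H$ such that
$$
\Sp(2g,\Z)=\langle t_{x_1}\rangle\cdots\langle t_{x_s}\rangle.
$$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theorem_main}(2)]
Put $V=H_{2g-4}(\I_g,R)$. The group $\Mod_g$ acts on $V$ semilinearly, and $\I_g$ acts by units of~$R$. So $\Sp(2g,\Z)$ acts on the set of $R$-submodules of~$V$ and preserves finite generation.

For a cut system $M$ with complement~$S$, let $V_M\subseteq V$ be the image of $H_{2g-4}(\I_S,R)$. This submodule is finitely generated by Proposition~\ref{propos_cut}, and it is invariant under~$G_S$. If $x$ lies in the span of the classes of the components of~$M$, then $t_x$ belongs to the image of~$G_S$, so $t_xV_M=V_M$. By Proposition~\ref{propos_pieces}(3), for each fixed $x\neq0$ the module $V$ is the sum of these submodules. Therefore every finitely generated submodule of $V$ lies in a finitely generated $t_x$-invariant submodule.

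Fix a cut system~$M$. Starting with $V_M$, apply this successively to $x_s,x_{s-1},\ldots,x_1$. By Tavgen's theorem, we obtain a finitely generated submodule that contains all $\Sp(2g,\Z)$-translates of~$V_M$. As $\Mod_g$ acts transitively on cut systems, these translates generate~$V$. Hence $V$ is finitely generated.
\end{proof}

\section{Proof of Theorem~\ref{theorem_top}}

Let $M$ be an oriented cut system with complement~$S$, and let $x$ be the sum of the homology classes of its components. Then $M$ is a vertex of~$\B(x)$, and $\Stab_{\K_g}(M)=\K_S$. Let $\mathfrak V$ be a set of representatives of the $\K_g$-orbits of vertices of~$\B(x)$. Gaifullin~\cite[Proposition~3.2]{Gai22} proved that the natural map
\begin{equation}\label{eq_embed}
\bigoplus_{N\in\mathfrak V}H_{2g-3}\bigl(\Stab_{\K_g}(N)\bigr)\longrightarrow H_{2g-3}(\K_g)
\end{equation}
is injective.

A multicurve with $2g-3$ separating components cuts off $g$ one-holed tori. Write $x=x_1+\cdots+x_g$ with $x_i$ in the homology of the $i$th torus. For each nonzero~$x_i$, take the oriented curve in that torus whose class is a positive rational multiple of~$x_i$. These curves form a vertex $N$ of $\B(x)$, and the simple abelian cycle of our multicurve comes from $\Stab_{\K_g}(N)$. Let $\A_N\subseteq H_{2g-3}(\Stab_{\K_g}(N))$ be the subgroup generated by all simple abelian cycles associated with $N$ in this way. Since $\K_g$ acts trivially on its own homology, $\A_g$ is the image of $\bigoplus_{N\in\mathfrak V}\A_N$ under~\eqref{eq_embed}.

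The $\K_g$-orbits inside the $\I_g$-orbit of $M$ are indexed by~$U/U_S$. Keeping only the corresponding summands in~\eqref{eq_embed}, we obtain an embedding of $\Z[U]$-modules
\begin{equation}\label{eq_induced}
\Z[U]\otimes_{\Z[U_S]}\bigl(H_{2g-3}(\K_S)/\A_M\bigr)\hookrightarrow H_{2g-3}(\K_g)/\A_g.
\end{equation}

We now compare the ranks of $H_{2g-3}(\K_S)$ and $\A_M$ over~$\Z[Q]$. Both $U_S$ and $Q/U_S$ are free abelian, so $Q$ is torsion-free nilpotent, and $\Z[Q]$ has a skew field of fractions~$\mathcal D$. The subgroup $U_S$ has infinite index in~$Q$. Hence a $\Z[Q]$-module that is $\Theta_0$-torsion or finitely generated over $\Z[U_S]$ has rank zero. By the results of Sections~\ref{section_planar} and~\ref{section_cut}, it follows that $H_j(P,\mathcal D)=0$ for $j\le2g-4$. The moduli space $\M$ has the homotopy type of a finite complex of dimension $2g-3$ with Euler characteristic $-(2g-3)!$. Therefore $H_{2g-3}(\K_S)$ has rank $(2g-3)!$ over~$\Z[Q]$.

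On the other hand, a separating multicurve associated with $M$ is a pants decomposition of $S$ that contains a curve around each block. Up to the action of~$P$, it is determined by a trivalent tree with $g$ labelled leaves. So $\A_M$ is generated over $\Z[Q]$ by $1\cdot3\cdots(2g-5)$ elements, which is fewer than $(2g-3)!$.

Thus $H_{2g-3}(\K_S)/\A_M$ contains a copy of~$\Z[Q]$, which is a free $\Z[U_S]$-module of infinite rank. The theorem follows from~\eqref{eq_induced}. \qed

\begin{thebibliography}{99}

\bibitem{BBM10} M.~Bestvina, K.-U.~Bux, D.~Margalit, \emph{The dimension of the Torelli group}, J. Amer. Math. Soc. \textbf{23} (2010), 61--105.

\bibitem{Bro82} K.~S.~Brown, \emph{Cohomology of groups}, Springer, 1982.

\bibitem{Chi12} L.~Childers, \emph{Simply intersecting pair maps in the mapping class group}, arXiv:1012.4751.

\bibitem{Chu14} T.~Church, \emph{Orbits of curves under the Johnson kernel}, arXiv:1108.4511.

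\bibitem{CEP22} T.~Church, M.~Ershov, A.~Putman, \emph{On finite generation of the Johnson filtrations}, J. Eur. Math. Soc. \textbf{24} (2022), 2875--2914.

\bibitem{Dev99} S.~L.~Devadoss, \emph{Tessellations of moduli spaces and the mosaic operad}, Contemp. Math. \textbf{239} (1999), 91--114.

\bibitem{DiPa13} A.~Dimca, S.~Papadima, \emph{Arithmetic group symmetry and finiteness properties of Torelli groups}, Ann. of Math. \textbf{177} (2013), 395--423.

\bibitem{ErHe18} M.~Ershov, S.~He, \emph{On finiteness properties of the Johnson filtrations}, Duke Math. J. \textbf{167} (2018), 1713--1759.

\bibitem{Gai24} A.~A.~Gaifullin, \emph{On infinitely generated homology of Torelli groups}, arXiv:1803.09311.

\bibitem{Gai22} A.~A.~Gaifullin, \emph{On the top homology group of Johnson kernel}, arXiv:1903.03864.

\bibitem{Gai25} A.~A.~Gaifullin, \emph{Finite generation of abelianizations of the genus 3 Johnson kernel and the commutator subgroup of the Torelli group for $\mathrm{Out}(F_3)$}, arXiv:2507.20710.

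\bibitem{Gai26a} A.~A.~Gaifullin, \emph{Finite generation, algebraicity, and representation stability for homology of Torelli groups}, arXiv:2606.13517.

\bibitem{Gai26b} A.~A.~Gaifullin, \emph{Finite generation of the second homology group of the genus three Torelli group}, arXiv:2611.20353.

\bibitem{Iva92} N.~V.~Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Amer. Math. Soc., 1992.

\bibitem{Joh80} D.~Johnson, \emph{An abelian quotient of the mapping class group $\I_g$}, Math. Ann. \textbf{249} (1980), 225--242.

\bibitem{Joh85} D.~Johnson, \emph{The structure of the Torelli group II}, Topology \textbf{24} (1985), 113--126.

\bibitem{KLS09} R.~P.~Kent~IV, C.~J.~Leininger, S.~Schleimer, \emph{Trees and mapping class groups}, J. Reine Angew. Math. \textbf{637} (2009), 1--21.

\bibitem{KMM15} N.~Koban, J.~McCammond, J.~Meier, \emph{The BNS-invariant for the pure braid groups}, Groups Geom. Dyn. \textbf{9} (2015), 665--682.

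\bibitem{Koh86} T.~Kohno, \emph{Homology of a local system on the complement of hyperplanes}, Proc. Japan Acad. Ser.~A \textbf{62} (1986), 144--147.

\bibitem{McPe88} J.~C.~McConnell, J.~J.~Pettit, \emph{Crossed products and multiplicative analogues of Weyl algebras}, J. London Math. Soc. \textbf{38} (1988), 47--55.

\bibitem{MiPu25} D.~Minahan, A.~Putman, \emph{The second rational homology of the Torelli group}, arXiv:2504.00211.

\bibitem{Spi24} I.~A.~Spiridonov, \emph{On the structure of the top homology group of the Johnson kernel}, arXiv:2111.10568.

\bibitem{Tav91} O.~I.~Tavgen, \emph{Bounded generation of Chevalley groups over rings of algebraic $S$-integers}, Math. USSR-Izv. \textbf{36} (1991), 101--128.

\bibitem{Vau02} W.~R.~Vautaw, \emph{Abelian subgroups of the Torelli group}, Algebr. Geom. Topol. \textbf{2} (2002), 157--170.

\end{thebibliography}

\end{document}
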